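# Recurrence along rational curves in positive density subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Furstenberg–Sárközy theorem for rational functions. Let $K$ be a number field, and consider a rational curve in $K^d$ whose poles are defined over $K$. We show that a dilate of the curve, depending only on the density, meets the difference set of every dense subset of $\mathcal O_K^d$, unless there is an obstruction in a completion of $K$. Earlier results covered curves parametrised by the additive or the multiplicative group, and no such group is available when there are three or more poles. As a consequence, we determine which rationally connected affine varieties over $\overline{\mathbb Q}$ are recurrent over some number field. The main tool is a lower bound for exponential sums with rational phases that is uniform over all additive characters of $K$.

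## 1. Introduction

Our starting point is the following theorem, in which $d^*$ denotes upper Banach density.

**Theorem 1.1** (Bulinski–Fish [5]). Let $F=xy-z^2$ or $F=x^2-y^2-z^2$. For every $\epsilon>0$ there is a positive integer $k$ such that $k\mathbb Z\subset F(B-B)$ whenever $B\subset\mathbb Z^3$ and $d^*(B)>\epsilon$.

This made uniform the twisted recurrence theorems of [1, 2] for these forms. The proof finds polynomial curves in the level sets of $F$ and applies a uniform Furstenberg–Sárközy theorem to them. The same tool gives a polynomial Bogolyubov theorem for $x+Q(y)$. The non-zero level sets of $xy$ contain no polynomial curves, and Fish's question [7] about this form was answered only recently.

**Theorem 1.2** (Goswami–Liu [9]). For every $\epsilon>0$ there is a positive integer $k$ such that $k\mathbb Z\subset\{xy:(x,y)\in B-B\}$ whenever $B\subset\mathbb Z^2$ and $d^*(B)>\epsilon$.

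The hyperbola $(t,1/t)$ is an orbit of $\mathbb Q^\times$, and the proof rests on a classification of invariant measures from the work of Björklund and Fish on countable fields [3]. The recent theorems comparing arbitrary and measurable colourings of Euclidean space [6, 15] concern spheres, which are again orbits.

Removing one point from the projective line leaves the additive group, and removing two leaves the multiplicative group. Once three points are removed, the automorphism group is finite, and by Siegel's theorem so is the set of $S$-integral points for every finite set of primes $S$. We show that recurrence nevertheless persists. Here are two examples.

**Theorem 1.3.** Let $R\in\mathbb Q(t)$ be non-constant, with a denominator that splits into linear factors over $\mathbb Q$. For every $\epsilon>0$ there is a positive integer $k$ such that every $B\subset\mathbb Z$ with $d^*(B)>\epsilon$ contains two distinct elements differing by $kR(t)$ for some $t\in\mathbb Q$.

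**Theorem 1.4** (Rational Bogolyubov theorem). Let $P,Q\in\mathbb Z[y]$, where $P$ is non-constant and splits over $\mathbb Q$. Suppose that $\deg Q<\deg P$ or $\deg Q\ge\deg P+2$. For every $\epsilon>0$ there is a positive integer $k$ such that
$$\mathbb Z\subset\{xP(y)+Q(y):(kx,ky)\in B-B\}$$
whenever $B\subset\mathbb Z^2$ and $d^*(B)>\epsilon$.

The case $P=y$, $Q=0$ is Theorem 1.2. The case $P=y(y+1)$, $Q=0$ says that $xy(y+k)$ takes every value in $k^3\mathbb Z$ on $B-B$.

### 1.1. Recurrent curves

Throughout, $K$ is a number field with ring of integers $\mathcal O$.

**Definition 1.5.** A set $S\subset K^d$ is *uniformly virtually recurrent* if for every $\epsilon>0$ there is a positive integer $k$ with the following property. For every probability preserving action $T:\mathcal O^d\curvearrowright(X,\mu)$ and every measurable $B\subset X$, some non-zero $x\in kS\cap\mathcal O^d$ satisfies
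$$\mu(B\cap T^xB)>\mu(B)^2-\epsilon .$$

By Furstenberg's correspondence principle, $kS$ then contains a non-zero element of $B-B$ for every $B\subset\mathcal O^d$ with $d^*(B)^2\ge\epsilon$.

Let $R=(R_1,\dots,R_d)\in K(t)^d$. Its *poles* are the points of $\mathbb P^1(\overline K)$ at which some $R_i$ has a pole. We write $R(K)$ for the set of its values at those $t\in K$ that are not poles.

**Definition 1.6.** Let $L\supset K$ be a field. A point $t_0\in\mathbb P^1(L)$ is *admissible* for $R$ if no $L$-linear combination of $R_1,\dots,R_d$ takes a finite non-zero value at $t_0$.

Equivalently, the constant term of the Laurent expansion of $R$ at $t_0$ lies in the span of the coefficients of the negative powers. Thus admissibility is unaffected by enlarging $L$. A point other than a pole is admissible exactly when it is a zero of $R$. A simple pole is admissible exactly when its asymptote passes through the origin.

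**Theorem A.** Let $R\in K(t)^d$ be non-constant, with all its poles in $\mathbb P^1(K)$. The following are equivalent.

1. $R(K)$ is uniformly virtually recurrent.
2. In every finite colouring of $K^d$, two distinct points of the same colour differ by an element of $R(K)$.
3. $R$ has an admissible point over every completion of $K$.

For polynomial curves, such statements go back to Furstenberg, Sárközy and Kamae–Mendès France [12]. We claim no novelty for curves spanned by the monomials $t^i$, $i\in\mathbb Z\setminus\{0\}$, which belong to the setting of [3, 9]. To our knowledge the theorem is new as soon as there are three poles.

**Remark 1.7.** The uniform Furstenberg–Sárközy theorem of [5] is stated for curves lying in no affine hyperplane. For rational curves this condition does not imply recurrence: $(1+t,\,1+2/t)$ satisfies it but has no admissible point.

**Remark 1.8.** Condition (3) does not force a $K$-rational admissible point. Let $g=(t^2-13)(t^2-17)(t^2-221)$, and let $P\in\mathbb Q[t]$ have degree seven and seven distinct rational roots. The admissible points of $(g/P,\,tg/P)$ are the roots of $g$. There is one in every completion of $\mathbb Q$, but none in $\mathbb Q$.

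### 1.2. Recurrent varieties

The poles of any curve become rational over a finite extension. Allowing such extensions gives a criterion in every dimension.

**Definition 1.9.** Let $L$ be a local field. A set $S\subset L^d$ is *obstructed* if there are linear forms $\lambda_1,\dots,\lambda_s$ and a compact set $A\subset L\setminus\{0\}$ such that every $x\in S$ has $\lambda_i(x)\in A$ for some $i$.

We call a variety *rationally connected* if its smooth projective models are. This class contains all unirational varieties and all smooth Fano varieties.

**Theorem B.** Let $V\subset\mathbb A^d$ be a closed rationally connected variety of positive dimension over $\overline{\mathbb Q}\subset\mathbb C$. Then $V\cap K^d$ is uniformly virtually recurrent for some number field $K$ if and only if $V(\mathbb C)$ is not obstructed.

**Corollary 1.10.** Let $d\ge3$, and let $F\in\overline{\mathbb Q}[x_1,\dots,x_d]$ have degree between $2$ and $d$ and a non-singular leading form. Then each smooth level set of $F$ is uniformly virtually recurrent over some number field.

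No homogeneity or symmetry of $F$ is assumed.

### 1.3. A positivity theorem for rational exponential sums

A *character* of $K$ is any additive homomorphism $\theta:K\to\mathbb R/\mathbb Z$. No continuity is required. Write $e(\alpha)=\exp(2\pi i\alpha)$.

**Theorem C.** Let $a_1,\dots,a_m,b_1,\dots,b_D\in K$, let $Z\subset K$ be a finite set containing the $a_j$, and let $\epsilon>0$. There is a finitely supported probability measure $\sigma$ on $K\setminus Z$ such that
$$\operatorname{Re}\int e\Big(\sum_{i=1}^D\theta_i(t^i+b_i)+\sum_{j=1}^m\sum_{i=1}^D\theta_{j,i}\big((t-a_j)^{-i}\big)\Big)\,d\sigma(t)\ge-\epsilon$$
for all characters $\theta_i,\theta_{j,i}$ of $K$.

Differencing in $t$ only multiplies the poles, so we write $t=u/v$. The term $v/(u-a_jv)$ is linear along the lines on which $u-a_jv$ is constant. Differencing along these lines therefore removes all the poles but one. We then factor the remaining denominator as a small prime times a cofactor, and choose all differencing steps to be multiples of the cofactor. The differenced phase is then a polynomial from which the original frequencies can be recovered.

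The Cauchy–Schwarz argument is that of Gowers [10]. Extracting a small prime is the method of Daboussi and Kátai [13], used for multiplicative functions along linear forms by Frantzikinakis and Host [8]. The averaging over scales in Section 4 follows Bourgain [4]. Almost non-negative Fourier transforms were used to prove recurrence in [12], and for the hyperbola in [3, 9].

We do not treat poles outside $K$ without extending the field, and we give no explicit bound for $k$.

## 2. Differencing along lines

Let $n=[K:\mathbb Q]$. Fix a $\mathbb Z$-basis of $\mathcal O$, and let $|\cdot|$ be the corresponding sup norm on $K_\infty=K\otimes\mathbb R$ and on $K_\infty^d$. Put $\mathcal O_N=\{x\in\mathcal O:|x|\le N\}$. We write $\|\cdot\|$ for the distance to $0$ in $\mathbb R/\mathbb Z$, and $\mathcal C$ for complex conjugation. Fix $D\ge1$. Implied constants may always depend on $K$ and $D$; for example, $|xy|\ll|x||y|$.

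For $r\in K$ and a character $\theta$, let $r\theta$ be the character $y\mapsto\theta(ry)$. For a tuple of characters $\boldsymbol\theta=(\theta_1,\dots,\theta_D)$, define
$$f_{\boldsymbol\theta}(x,y)=e\Big(\sum_{i=1}^D\theta_i(y^i/x^i)\Big)\quad(x\ne0),\qquad f_{\boldsymbol\theta}(0,y)=0 .$$

**Definition 2.1.** Let $\Gamma$ be an abelian group and $\mathbf d\in\Gamma$. A function $F:\Gamma\to\mathbb C$ with $|F|\le1$ has *degree at most $D$ along $\mathbf d$* if, for each $z\in\Gamma$, the function $h\mapsto F(z+h\mathbf d)$ on $\mathbb Z$ is a constant multiple of $e(p(h))$ for some real polynomial $p$ of degree at most $D$.

Write $[H]=\{0,\dots,H-1\}$.

**Lemma 2.2.** Let $F_j$ have degree at most $D$ along $\mathbf d_j$, for $1\le j\le m$. Put $s=m(D+1)$, and let $\mathbf e_1,\dots,\mathbf e_s$ list each $\mathbf d_j$ exactly $D+1$ times. Let $G:\Gamma\to\mathbb C$ be finitely supported. Let $W$ be a finite set containing $\operatorname{supp}G-\sum_rh_r\mathbf e_r$ for all $h\in[H]^s$. Then
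$$\Big|\frac1{|W|}\sum_zG(z)\prod_jF_j(z)\Big|^{2^s}\le\mathop{\mathbb E}_{h^0,h^1\in[H]^s}\Big|\frac1{|W|}\sum_z\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}G\Big(z+\sum_rh_r^{\omega_r}\mathbf e_r\Big)\Big| .$$

*Proof.* Suppose that $|U|\le1$, that $U$ is invariant under translation by $\mathbf e$, and that $\operatorname{supp}G'-[H]\mathbf e\subset W$. Then $\sum_zU(z)G'(z)=\sum_{z\in W}U(z)\,\mathbb E_{h\in[H]}G'(z+h\mathbf e)$. By Cauchy–Schwarz,
$$\Big|\frac1{|W|}\sum_zU(z)G'(z)\Big|^2\le\mathop{\mathbb E}_{h,h'\in[H]}\frac1{|W|}\sum_zG'(z+h\mathbf e)\overline{G'(z+h'\mathbf e)} .$$
Apply this successively with $\mathbf e=\mathbf e_1,\dots,\mathbf e_s$, using Jensen's inequality between the steps. Differencing along $\mathbf d_j$ lowers the degree of $F_j$ along $\mathbf d_j$, and no differencing raises it. At the first $D$ occurrences of $\mathbf d_j$, take $U=1$. At the last occurrence the factor arising from $F_j$ is $\mathbf d_j$-invariant, and we take it as $U$. ∎

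Given $d_1,\dots,d_s\in K^\times$, $x\in K$ and $h=(h^0,h^1)\in[H]^{2s}$, put
$$x_\omega=x+\sum_rh_r^{\omega_r}d_r,\qquad\rho_i=\sum_{\omega\in\{0,1\}^s}(-1)^{|\omega|}x_\omega^{-i}.\tag{2.1}$$
Call $(x,h)$ *regular* if all the $x_\omega$ and all of $\rho_1,\dots,\rho_D$ are non-zero.

**Lemma 2.3.** For all but a proportion $O_s(1/H)$ of the $h$, there are only $O_s(1)$ elements $x\in K$ for which $(x,h)$ is not regular.

*Proof.* For $\omega\ne\omega'$, the equation $x_\omega=x_{\omega'}$ is a non-trivial linear condition on $h$. It holds with probability at most $1/H$. If none of these equations holds, then $\rho_i$ is a rational function of $x$ with $2^s$ distinct poles of order $i$. It is therefore non-zero and has at most $i2^s$ zeros. ∎

## 3. Minor arc bounds

**Definition 3.1.** A character $\theta$ is *$(M,Y)$-major* if there is an integer $1\le q\le M$ such that $\|\theta(y)\|\le M|y|/Y$ for all $y\in q\mathcal O$. A non-zero $x\in\mathcal O$ is *$M$-major for $\boldsymbol\theta$ at scale $N$* if $x^{-i}\theta_i$ is $(M,N^i)$-major for each $1\le i\le D$.

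Clearing denominators gives two facts.

* **(M1)** If $\theta$ is $(M,Y)$-major and $r\in K$, then $r\theta$ is $(M',Y)$-major, where $M'$ depends only on $M$ and $r$.
* **(M2)** Let a finite set $\mathcal A$ generate a subgroup of finite index in $\mathcal O$. If each $a\in\mathcal A$ satisfies $\|q\theta(a)\|\le M/Y$ for some $1\le q\le M$, then $\theta$ is $(M',Y)$-major, where $M'$ depends only on $M$ and $\mathcal A$.

We use Weyl's inequality in its standard inverse form (see [11, Proposition 4.3]). If $|\sum_{h=1}^{N}e(\sum_{i=0}^D\alpha_ih^i)|\ge\delta N$, then there is an integer $1\le q\ll_\delta1$ with $\|q\alpha_i\|\ll_\delta N^{-i}$ for $1\le i\le D$.

**Lemma 3.2.** Let $C,\delta>0$, and let $(x_\omega)$ come from a regular pair as in (2.1). There is $M$ with the following property. Let $N\ge1$, let $I\subset\mathcal O_{CN}$ be a coordinate box, and let $y_\omega\in\mathcal O_{CN}$. If
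$$\Big|\sum_{y\in I}\prod_\omega\mathcal C^{|\omega|}f_{\boldsymbol\phi}(x_\omega,y+y_\omega)\Big|\ge\delta N^n,$$
then $\phi_i$ is $(M,N^i)$-major for each $i$.

*Proof.* Constants may depend on $C$, $\delta$ and the $x_\omega$. The $i$-th powers span $K$ over $\mathbb Q$, since the $(i-1)$-st unit difference of $y^i$ is $i!\,y$ plus a constant. So we may fix a finite set $\mathcal B\subset\mathcal O\setminus\{0\}$ whose $i$-th powers generate a subgroup of finite index in $\mathcal O$ for every $i\le D$.

For $b\in\mathcal B$, the box $I$ is a disjoint union of $O(N^{n-1})$ progressions of step $b$ and length $O(N)$. On one of these, say $y=y_b+hb$, the sum has modulus $\gg N$. The coefficient of $h^i$ in its phase is
$$\alpha_{b,i}=\phi_i(\rho_ib^i)+\sum_{l>i}\binom li\sum_\omega(-1)^{|\omega|}(x_\omega^{-l}\phi_l)\big(b^i(y_b+y_\omega)^{l-i}\big).$$
By Weyl's inequality, a bounded positive multiple of $\alpha_{b,i}$ is $O(N^{-i})$ modulo $1$.

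We argue by downward induction on $i$. For $l>i$, the character $x_\omega^{-l}\phi_l$ is $(O(1),N^l)$-major by induction and (M1). It is evaluated at an element of $\mathcal O$ of size $O(N^{l-i})$. Hence a bounded positive multiple of the double sum is $O(N^{-i})$, and so the same holds for $(\rho_i\phi_i)(b^i)$. By (M2), $\rho_i\phi_i$ is $(O(1),N^i)$-major. Since $\rho_i\ne0$, (M1) gives the same for $\phi_i$. ∎

By Dirichlet's unit theorem, each non-zero principal prime ideal has a generator $\pi$ with $|\pi^{-1}|\ll|\pi|^{-1}$. Fix one such generator for each of these ideals, and call these elements *primes*. The sum of the reciprocals of their absolute norms $\mathrm N\pi$ diverges, by Chebotarev's theorem. For a non-empty finite set $\mathcal P$ of primes, put $E(\mathcal P)=\sum_{\pi\in\mathcal P}1/\mathrm N\pi$. For all large $N$ we have the Turán–Kubilius inequality
$$\mathop{\mathbb E}_{x\in\mathcal O_N}\Big|\sum_{\pi\in\mathcal P}1_{\pi\mid x}-E(\mathcal P)\Big|^2\le E(\mathcal P).\tag{3.1}$$
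Indeed, the left side tends to $\sum_\pi(\mathrm N\pi)^{-1}(1-(\mathrm N\pi)^{-1})$.

**Proposition 3.3.** Let $\mathbf d_1,\dots,\mathbf d_m\in\mathcal O^2$ have non-zero first coordinates, and let $\delta>0$. There are $M$ and $N_0$ such that the following holds for all $N\ge N_0$ and all $\boldsymbol\theta$. Suppose that $F_j:\mathcal O^2\to\mathbb C$ has degree at most $D$ along $w\mathbf d_j$ for every $w\in\mathcal O$. Suppose that $g:\mathcal O\to\mathbb C$ satisfies $|g|\le1$ and vanishes at every element that is $M$-major for $\boldsymbol\theta$ at scale $N$. Then
$$\Big|\sum_{x,y\in\mathcal O_N}g(x)f_{\boldsymbol\theta}(x,y)\prod_jF_j(x,y)\Big|\le\delta N^{2n}.$$

*Proof.* Implied constants depend only on $K$, $D$ and the vectors $\mathbf d_j=(d_j,d_j')$. Let $\Psi(x,y)$ be the summand, extended by zero outside $\mathcal O_N^2$. Choose $\mathcal P$ with $E=E(\mathcal P)$ large. We shall take $M$ and $N_0$ large in terms of $\mathcal P$. By (3.1) and Cauchy–Schwarz,
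$$\sum_{x,y}\Psi(x,y)=\frac1E\sum_{\pi\in\mathcal P}\sum_{w\ne0}\sum_y\Psi(\pi w,y)+O(E^{-1/2}N^{2n}).\tag{3.2}$$
Split $\mathcal P$ into the sets $\mathcal P_H=\{\pi\in\mathcal P:H/2<|\pi|\le H\}$, where $H$ runs over powers of $2$. For $\pi\in\mathcal P_H$, only those $w$ with $|w|\ll N/H$ contribute. We claim that, for each such $w$ and with $s=m(D+1)$,
$$\Big|\sum_{\pi\in\mathcal P_H}\sum_y\Psi(\pi w,y)\Big|\ll H^{-1/2^s}H^nN^n.\tag{3.3}$$
There are $O((N/H)^n)$ such $w$, and $\sum_HH^{-1/2^s}$ converges. So the claim makes the right side of (3.2) $O(E^{-1/2}N^{2n})$, which proves the proposition.

To prove (3.3), let $\phi_i=w^{-i}\theta_i$, so that $f_{\boldsymbol\theta}(xw,y)=f_{\boldsymbol\phi}(x,y)$. Put
$$G(x,y)=1_{\mathcal P_H}(x)\,1_{\mathcal O_N}(xw)\,g(xw)\,1_{\mathcal O_N}(y)\,f_{\boldsymbol\phi}(x,y).$$
The sum in (3.3) equals $\sum_{x,y}G(x,y)\prod_jF_j(xw,y)$. The function $F_j(xw,y)$ has degree at most $D$ along $(d_j,wd_j')$. Since $H|w|\ll N$, Lemma 2.2 applies with $W=\mathcal O_{CH}\times\mathcal O_{CN}$ for some $C\ll1$. It therefore suffices to prove
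$$\mathop{\mathbb E}_h\sum_{x\in\mathcal O_{CH}}\Big|\sum_y\prod_\omega\mathcal C^{|\omega|}G(x_\omega,y+y_\omega)\Big|\ll H^{n-1}N^n.\tag{3.4}$$
Here the $x_\omega$ are as in (2.1), and the shifts $y_\omega\in\mathcal O_{CN}$ depend on $h$ and $w$.

The inner sum is always $O(N^n)$. By Lemma 2.3, the pairs $(x,h)$ that are not regular contribute $O(H^{n-1}N^n)$.

Let $(x,h)$ be regular, and suppose that the inner sum has modulus greater than $N^n/H$. Then $g(x_\omega w)\ne0$ for every $\omega$. Up to a constant factor of modulus at most $1$, the inner sum is of the form treated in Lemma 3.2. Given $\mathcal P$, only finitely many triples $(H,x,h)$ occur. Hence $w^{-i}\theta_i$ is $(M',N^i)$-major for every $i$, with $M'$ depending only on $\mathcal P$ and the fixed data. By (M1), each $x_\omega w$ is then $M$-major for $\boldsymbol\theta$, provided $M$ is large in terms of $\mathcal P$. This contradicts the assumption on $g$, and (3.4) follows. ∎

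## 4. Reduction to the major arcs

Fix distinct $a_1,\dots,a_m\in\mathcal O$ and $C\ge1$, and put $\ell_j=u-a_jv$. If $t=u/v$, then $(t-a_j)^{-1}=v/\ell_j$.

Suppose that for each positive integer $M$, and all $N$ large in terms of $M$, we are given a set $\Omega_M\subset\mathcal O^2$ of pairs $(u,v)$ with the following properties.

* **(Ω1)** $|\Omega_M|\gg_MN^{2n}$, and $v,\ell_1,\dots,\ell_m\in\mathcal O_{CN}$ on $\Omega_M$.
* **(Ω2)** $\Omega_M$ is defined by finitely many conditions, each involving only the value of one $K$-linear form in $(u,v)$. The forms do not depend on $N$.
* **(Ω3)** For $(u,v)$ uniform on $\Omega_M$, each $\ell_j$ takes each value with probability at most $CN^{-n}$.

It is important that $C$ does not depend on $M$. Given tuples $\boldsymbol\theta_1,\dots,\boldsymbol\theta_m$, let $\mathfrak M_j(M)$ be the set of elements of $\mathcal O_{CN}$ that are $M$-major for $\boldsymbol\theta_j$ at scale $N$. Put
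$$\Pi(u,v)=\prod_jf_{\boldsymbol\theta_j}(\ell_j,v),\qquad\Pi_M(u,v)=\Pi(u,v)\prod_j1_{\mathfrak M_j(M)}(\ell_j).$$

**Proposition 4.1.** For every $\epsilon>0$ there are $M_1,\dots,M_J$ such that, for all sufficiently large $N$ and uniformly in $\boldsymbol\theta_1,\dots,\boldsymbol\theta_m$,
$$\frac1J\sum_{r=1}^J\Big|\mathop{\mathbb E}_{\Omega_{M_r}}(\Pi-\Pi_{M_r})\Big|\le\epsilon .$$

*Proof.* Put $M_1=1$. Given $M_r$, we claim that some $M_{r+1}\ge M_r$ satisfies
$$\Big|\mathop{\mathbb E}_{\Omega_{M_r}}(\Pi-\Pi_{M_{r+1}})\Big|\le\epsilon/2\tag{4.1}$$
for all large $N$ and all characters.

Insert the indicator functions one at a time. This writes $\Pi-\Pi_{M_{r+1}}$ as a sum of $m$ terms, the $j$-th of which is supported on $\ell_j\notin\mathfrak M_j(M_{r+1})$. For that term use the coordinates $(x,y)=(\ell_j,v)$. For $l\ne j$, the factor belonging to $\ell_l$ has degree at most $D$ along every $\mathcal O$-multiple of $(a_l-a_j,1)$, because $\ell_l$ is constant in that direction.

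Each condition defining $\Omega_{M_r}$ is of one of two kinds. Either it involves $x$ alone, and we absorb it into $g$, or its indicator is invariant along all $\mathcal O$-multiples of a fixed vector with non-zero first coordinate. Finally, an element that is $M$-major at scale $CN$ is $M$-major at scale $N$. So Proposition 3.3 at scale $CN$, together with (Ω1), gives (4.1).

The sets $\mathfrak M_j(M)$ increase with $M$. By (Ω3),
$$\sum_{r=1}^J\mathop{\mathbb E}_{\Omega_{M_r}}|\Pi_{M_{r+1}}-\Pi_{M_r}|\le\frac C{N^n}\sum_{j}\sum_{r}|\mathfrak M_j(M_{r+1})\setminus\mathfrak M_j(M_r)|\le\frac{Cm|\mathcal O_{CN}|}{N^n}.$$
The right side is bounded independently of $J$ and $N$, so it suffices to take $J$ large. ∎

## 5. Positivity and the proof of Theorem C

We first treat phases without a polynomial part, using measures that are almost translation invariant.

**Proposition 5.1.** Let $a_1,\dots,a_m\in\mathcal O$ be distinct, let $Y\subset K$ be finite, and let $\epsilon>0$. There is a probability measure $\sigma$ on $K$ such that
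$$\operatorname{Re}\int\prod_jf_{\boldsymbol\theta_j}(t-a_j,1)\,d\sigma(t)\ge-\epsilon$$
for all $\boldsymbol\theta_1,\dots,\boldsymbol\theta_m$. Moreover, $\sigma$ is a finite convex combination of uniform measures on finite sets $\Phi$ satisfying $|\Phi\triangle(\Phi+y)|\le\epsilon|\Phi|$ for all $y\in Y$.

*Proof.* Given $M$, let $q$ be a positive multiple of $M!$ with $qY\subset\mathcal O$, and let $\eta>0$ be small. Put
$$\Omega_M=\{(u,v):u\in\mathcal O_N,\ v\in q\mathcal O,\ 0<|v|\le\eta N\}.$$
These sets satisfy (Ω1)–(Ω3) with $C=2$. If $\ell_j\in\mathfrak M_j(M)$, then
$$\|\theta_{j,i}(v^i/\ell_j^i)\|\le M|v^i|/N^i\ll M\eta .$$
So $\operatorname{Re}\Pi_M\ge0$ on $\Omega_M$ when $\eta$ is small in terms of $M$ and $m$.

Take $M_1,\dots,M_J$ and $N$ from Proposition 4.1. Choose $r\le J$ uniformly, then choose $(u,v)\in\Omega_{M_r}$ uniformly, and let $\sigma$ be the law of $u/v$. It satisfies the required inequality.

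Given $v$, the point $u/v$ is uniform on $\Phi=v^{-1}\mathcal O_N$. For $y\in Y$ we have $\Phi+y=v^{-1}(\mathcal O_N+yv)$, where $yv\in\mathcal O$ and $|yv|\ll_Y\eta N$. This gives the last assertion when $\eta$ is small enough. ∎

A non-trivial polynomial part forces cancellation along any Følner sequence, after one further average.

**Lemma 5.2.** Let $m\ge1$ and $\Psi(t)=f_{\boldsymbol\theta}(1,t)\prod_{j=1}^mf_{\boldsymbol\theta_j}(t-a_j,1)$, where $\boldsymbol\theta\ne0$. Put $s=m(D+1)$. For every Følner sequence $(\Phi_k)$ in $(K,+)$ and every positive integer $H$,
$$\limsup_{k\to\infty}\Big|\mathop{\mathbb E}_{u\in\Phi_k}\frac1H\sum_{x=1}^H\Psi(u/x)\Big|\ll_mH^{-1/2^s}.$$

*Proof.* We have $\Psi(u/x)=f_{\boldsymbol\theta}(x,u)\prod_jf_{\boldsymbol\theta_j}(u-a_jx,x)$. As a function of $(x,u)\in\mathbb Z\times K$, the $j$-th factor in the product has degree at most $D$ along $(1,a_j)$. Apply Lemma 2.2 with
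$$G(x,u)=1_{[1,H]}(x)1_{\Phi_k}(u)f_{\boldsymbol\theta}(x,u).$$
We may take $W=(\mathbb Z\cap[-sH,H])\times\Phi_k'$, where $\Phi_k'$ is a union of a fixed finite collection of translates of $\Phi_k$. Thus $|\Phi_k'|/|\Phi_k|\to1$. By Lemma 2.3, the pairs $(x,h)$ that are not regular contribute $O_m(1/H)$ to the right side of Lemma 2.2.

Let $(x,h)$ be regular, and let $i$ be the largest index with $\theta_i\ne0$. Up to $o(|\Phi_k|)$, the corresponding sum over $u$ is a bounded multiple of
$$\sum_{u\in\Phi_k}e\Big((\rho_i\theta_i)(u^i)+\sum_{1\le l<i}\phi_l(u^l)\Big)$$
for some characters $\phi_l$. Since $\rho_i\theta_i\ne0$, this is $o(|\Phi_k|)$ by Weyl's argument. For $i=1$ it is the sum of a non-trivial character over a Følner set. For $i>1$, differencing by a non-zero integer $h'$ gives a phase of degree $i-1$ with non-trivial leading character $ih'\rho_i\theta_i$, so van der Corput's inequality and induction apply. ∎

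*Proof of Theorem C.* We may assume that $m\ge1$ and that the $a_j$ are distinct. After rescaling $t$, which only changes the $b_i$ and the characters, we may assume that $a_j\in\mathcal O$.

Let $\Theta$ be the compact group of all tuples $\vartheta=(\theta_i,\theta_{j,i})$. Let $\Psi_\vartheta(t)$ be the integrand in the theorem, set equal to $0$ at the poles. We first show that every Borel probability measure $\nu$ on $\Theta$ satisfies
$$\sup_{t\in K\setminus Z}\operatorname{Re}\int\Psi_\vartheta(t)\,d\nu(\vartheta)\ge0.\tag{5.1}$$

Fix $H$. Apply Proposition 5.1 to the set of poles $\{xa_j:1\le x\le H,\ 1\le j\le m\}$, with $\epsilon=1/k$ and with finite sets $Y_k$ increasing to $K$. This gives measures $\sigma_k$. Choosing any one of the sets $\Phi$ that make up $\sigma_k$, for each $k$, produces a Følner sequence. In particular, the largest atom of $\sigma_k$ tends to $0$. Let $\tau_k$ be the law of $u/x$, where $u$ has law $\sigma_k$ and $x$ is independent and uniform on $\{1,\dots,H\}$.

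Suppose first that all the $\theta_i$ vanish. For each $x$, the function $u\mapsto\Psi_\vartheta(u/x)$ agrees, outside a finite set, with an integrand from Proposition 5.1. Hence $\liminf_k\operatorname{Re}\int\Psi_\vartheta\,d\tau_k\ge0$.

If some $\theta_i$ is non-zero, then Lemma 5.2 gives $\limsup_k|\int\Psi_\vartheta\,d\tau_k|\ll_mH^{-1/2^s}$, since the $b_i$ contribute only a constant of modulus $1$.

Fatou's lemma and $\tau_k(Z)\to0$ now show that the supremum in (5.1) is at least $-O_m(H^{-1/2^s})$. Letting $H\to\infty$ proves (5.1).

Suppose that the theorem fails. Then the convex hull of the functions $\vartheta\mapsto\operatorname{Re}\Psi_\vartheta(t)$, $t\notin Z$, is disjoint from the open convex set $\{f\in C(\Theta,\mathbb R):\min f>-\epsilon\}$. By the Hahn–Banach and Riesz theorems, some probability measure $\nu$ satisfies $\operatorname{Re}\int\Psi_\vartheta(t)\,d\nu\le-\epsilon$ for every $t\notin Z$. This contradicts (5.1). ∎

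## 6. Curves with a zero in every completion

Theorem C will handle curves with a $K$-rational admissible point. For the remaining curves we must make the major arcs at different poles compatible with one another. In this section
$$R(t)=c_0+\sum_{j=1}^m\sum_{i=1}^Dc_{j,i}(t-a_j)^{-i},$$
where $c_0,c_{j,i}\in K^d$ and the $a_j\in\mathcal O$ are distinct. A character $\chi$ of $K^d$ gives characters $\theta_{j,i}(y)=\chi(yc_{j,i})$ of $K$, and hence sets $\mathfrak M_j(M)\subset\mathcal O_{CN}$. For non-zero $\ell_1,\dots,\ell_m\in\mathcal O$, put
$$\Lambda=\sum_{j,i}\mathcal Oc_{j,i},\qquad\Lambda_\ell=\sum_{j,i}\mathcal O\ell_j^{-i}c_{j,i}\supset\Lambda .$$

**Lemma 6.1.** Given $C$ and $M$, there is $M^*$ with the following property. Let $\epsilon>0$ and let $N$ be sufficiently large. For every $\chi$, one can discard at most $\epsilon N^n$ elements from each $\mathfrak M_j(M)$ so that all remaining $\ell_1,\dots,\ell_m$ satisfy
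$$\|\chi(z)\|\le M^*|z|\qquad\text{for all }z\in M!\,\Lambda_\ell .$$

*Proof.* Put $q=M!$. Constants may depend on $R$, $C$ and $M$.

Let $\ell\in\mathfrak M_j(M)$. On $q\mathcal O$, the character $\ell^{-i}\theta_{j,i}$ is the reduction modulo $1$ of an $\mathbb R$-linear functional on $K_\infty$ of norm $O(N^{-i})$. Since $|\ell^i|\ll N^i$, there is a linear functional $\beta_{j,i}:K_\infty\to\mathbb R$ of norm $O(1)$ with
$$\chi(yc_{j,i})\equiv\beta_{j,i}(y)\pmod1\qquad\text{for all }y\in q\ell^{-i}\mathcal O.\tag{6.1}$$
The values of $\beta_{j,i}$ modulo $1$ on $q\mathcal O$ are determined by $\chi$. So there are only $O(1)$ possibilities for $\beta_{j,i}$ as $\ell$ varies. Fix a choice for each $\ell$, and partition $\mathfrak M_j(M)$ into $O(1)$ classes according to the tuple $(\beta_{j,i})_i$. Discard the classes with fewer than $\delta N^n$ elements, where $\delta>0$ is small enough that at most $\epsilon N^n$ elements are lost.

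Let $\mathcal P$ be a finite set of primes, and take $N$ large enough that (3.1) holds on $\mathcal O_{CN}$ for all its non-empty subsets. If no prime of $\mathcal P'\subset\mathcal P$ divides any element of some remaining class, then (3.1) gives $\delta E(\mathcal P')^2\ll E(\mathcal P')$. Thus $E(\mathcal P')\ll1/\delta$. Choose $\mathcal P$, independently of $\chi$, to consist of large primes and to have $E(\mathcal P)$ greater than $m$ times this bound.

Now take remaining elements $\ell_1,\dots,\ell_m$, with their functionals $\beta_{j,i}$. A single $\pi\in\mathcal P$ divides some element of each of their $m$ classes. Applying (6.1) to those elements, we obtain
$$\chi(yc_{j,i})\equiv\beta_{j,i}(y)\pmod1\qquad\text{for all }j,i\text{ and all }y\in q\pi^{-1}\mathcal O .$$

Fix a $K$-basis of the space of relations $\sum z_{j,i}c_{j,i}=0$, with all $z_{j,i}\in\mathcal O$. For each basis relation, the functional $y\mapsto\sum\beta_{j,i}(z_{j,i}y)$ has norm $O(1)$ and takes integer values on $q\pi^{-1}\mathcal O$. This lattice has a basis of vectors of length $O(|\pi|^{-1})$. As $\pi$ is large, the functional vanishes.

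Consequently $\sum y_{j,i}c_{j,i}\mapsto\sum\beta_{j,i}(y_{j,i})$ is a well-defined linear functional of norm $O(1)$ on $\Lambda\otimes\mathbb R$. By (6.1), it agrees with $\chi$ modulo $1$ on $q\Lambda_\ell$. ∎

**Proposition 6.2.** Suppose that $R$ is non-constant and has a zero in every completion of $K$. Let $Z\subset K$ be a finite set containing the poles, and let $\epsilon>0$. There is a finitely supported probability measure $\sigma$ on $K\setminus Z$ such that $\operatorname{Re}\int e(\chi(R(t)))\,d\sigma(t)\ge-\epsilon$ for every character $\chi$ of $K^d$.

*Proof.* After rescaling $t$, the finite zeros of $R$ are the roots of a monic polynomial $g\in\mathcal O[t]$, and $g(a_j)\ne0$. Choose zeros $t_\infty\in K_\infty$ and $t_{\mathfrak p}\in\mathcal O_{\mathfrak p}$ for every prime ideal $\mathfrak p$. Then $t_\infty-a_j$ is invertible in $K_\infty$, and $t_{\mathfrak p}-a_j$ divides $g(a_j)$ in $\mathcal O_{\mathfrak p}$. Since $R$ has a zero, $c_0$ lies in the $K$-span of the $c_{j,i}$. Fix a positive integer $q_0$ with $q_0c_0\in\Lambda$.

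Given $M$, let $q$ be a high power of $q_0M!$ and let $\eta>0$ be small. Choose $t'\in\mathcal O$ with $t'\equiv t_{\mathfrak p}\pmod{q\mathcal O_{\mathfrak p}}$ for all $\mathfrak p\mid q$, and choose $t''\in K$ with $|t''-t_\infty|<\eta$. Put
$$\Omega_M=\{(u,v)\in\mathcal O^2:0<|v|\le N,\ u-t'v\in q\mathcal O,\ |u-t''v|\le\eta N\}.$$
As $N\to\infty$, each $v$ occurs in $(1+o(1))(2\eta N/q)^n$ pairs. Properties (Ω1) and (Ω2) follow.

To check (Ω3), fix the value $\ell$ of $\ell_j$. Then $v$ determines $u$, and
$$(t'-a_j)v\equiv\ell\pmod q,\qquad|(t''-a_j)v-\ell|\le\eta N .$$
The ideal $(t'-a_j,q)$ divides $g(a_j)$, so the first condition confines $v$ to $O_R(1)$ classes modulo $q$. The second confines $v$ to a cube of side $O_R(\eta N)$. There are therefore $O_R((\eta N/q)^n)$ such pairs. Thus (Ω3) holds with $C$ depending only on $R$ and $K$.

For large $N$, with probability at least $1-\epsilon$ on $\Omega_M$, we have
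$$|v^{-1}|\le C_1/N\quad\text{and}\quad\operatorname{ord}_{\mathfrak p}v\le C_1\ \text{ for all }\mathfrak p\mid q_0M!.$$
Here $C_1$ depends on $\epsilon$ and $q_0M!$, but not on $q$ or $\eta$. On this event, $t=u/v$ is as close as we wish to $t_\infty$, and to each $t_{\mathfrak p}$ with $\mathfrak p\mid q$, once $\eta$ is small and the power $q$ is high. We may therefore choose $\eta$ and $q$ so that on this event
$$|R(t)|\le\frac1{4M^*}\quad\text{and}\quad R(t)\in M!\,\Lambda\otimes_{\mathcal O}\mathcal O_{\mathfrak p}\ \text{ for all }\mathfrak p\mid q .$$
At a prime $\mathfrak p\nmid q$, both $q_0$ and $M!$ are units. There $R(t)=c_0+\sum c_{j,i}v^i/\ell_j^i$ lies in $M!\,\Lambda_\ell\otimes_{\mathcal O}\mathcal O_{\mathfrak p}$ automatically. Hence $R(t)\in M!\,\Lambda_\ell$.

If, in addition, every $\ell_j$ lies in $\mathfrak M_j(M)$ and is not discarded in Lemma 6.1, then $\|\chi(R(t))\|\le1/4$. By (Ω3), the discarded values have probability $O_R(\epsilon)$. Away from the poles we have $e(\chi(R(t)))=e(\chi(c_0))\Pi(u,v)$. It follows that
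$$\operatorname{Re}\mathop{\mathbb E}_{\Omega_M}e(\chi(c_0))\,\Pi_M\ge-O_R(\epsilon).$$

Apply Proposition 4.1, and average the laws of $u/v$ on $\Omega_{M_1},\dots,\Omega_{M_J}$. The mass of $Z$ tends to $0$ as $N\to\infty$, so we may remove $Z$ and renormalise. The resulting measure has the required property with $O_R(\epsilon)$ in place of $\epsilon$, which suffices. ∎

## 7. From exponential sums to recurrence (proof of Theorem A)

**Lemma 7.1.** Let $L\supset K$ be a local field, and let $S\subset K^d$ be obstructed in $L^d$. Then $K^d$ has a finite colouring in which no two points of the same colour differ by an element of $S$.

*Proof.* Let $\lambda_i$ and $A$ be as in Definition 1.9. By compactness, there are finitely many continuous characters $\psi_l$ of $L$ and $\delta>0$ with $\max_l\|\psi_l(a)\|\ge\delta$ for all $a\in A$. Partition $\mathbb R/\mathbb Z$ into finitely many arcs of length less than $\delta$. Colour $x$ by the list of arcs containing the points $\psi_l(\lambda_i(x))$. ∎

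*Proof of Theorem A.* **(1) implies (2).** Given a colouring with $r$ colours, take $k$ from Definition 1.5 with $\epsilon=1/r^2$. For some colour, the set $B$ of $x\in\mathcal O^d$ such that $x/k$ has that colour satisfies $d^*(B)\ge1/r$. Hence $B-B$ contains a non-zero element of $kR(K)$. This argument applies to any uniformly virtually recurrent set.

**(2) implies (3).** Suppose that there is no admissible point over the completion $L$. Each point of $\mathbb P^1(L)$ then has a neighbourhood on which some linear combination of the $R_i$ stays in a compact subset of $L\setminus\{0\}$. Since $\mathbb P^1(L)$ is compact, $R(K)$ is obstructed. Lemma 7.1 now contradicts (2).

**(3) implies (1).** Given $\epsilon>0$, we construct a finitely supported probability measure $\tau$ on $R(K)\setminus\{0\}$ such that
$$\operatorname{Re}\int e(\chi(x))\,d\tau(x)\ge-\epsilon/2\qquad\text{for all characters }\chi\text{ of }K^d.\tag{7.1}$$
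The measures in Theorem C and Proposition 6.2 avoid any prescribed finite set. We may therefore reparametrise by $\mathrm{PGL}_2(K)$ and ignore the zeros of $R$.

Suppose first that there is an admissible point in $\mathbb P^1(K)$, and move it to $\infty$. In the partial fraction expansion of $R$, the constant term then lies in the span of the coefficients of the positive powers of $t$. Thus
$$R(t)=\sum_ip_i(t^i+b_i)+\sum_{j,i}c_{j,i}(t-a_j)^{-i}$$
with $p_i,c_{j,i}\in K^d$ and $a_j,b_i\in K$. Let $\tau$ be the image under $R$ of the measure in Theorem C. Taking $\theta_i(y)=\chi(yp_i)$ and $\theta_{j,i}(y)=\chi(yc_{j,i})$ gives (7.1).

Otherwise no pole is admissible, because all the poles are $K$-rational. By (3), $R$ has a zero over every completion, and none of these zeros is $K$-rational. Reparametrise so that all the poles lie in $\mathcal O$. Then Proposition 6.2 gives (7.1).

Choose $k$ with $k\operatorname{supp}\tau\subset\mathcal O^d$. Given an action and a set $B$, let $\nu$ be the spectral measure of $1_B$ on the dual of $\mathcal O^d$. Its total mass is at most $1$, and $\nu(\{0\})\ge\mu(B)^2$. Every character of $\mathcal O^d$ extends to $K^d$, since $\mathbb R/\mathbb Z$ is divisible. So (7.1) gives
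$$\int\mu(B\cap T^{kx}B)\,d\tau(x)=\int\operatorname{Re}\Big(\int e(\chi(kx))\,d\tau(x)\Big)d\nu(\chi)\ge\mu(B)^2-\epsilon/2 .$$
Some $x$ in the support of $\tau$ therefore satisfies the required inequality. ∎

*Proof of Theorem 1.3.* The function $R$ has a pole in $\mathbb P^1(\mathbb Q)$. When $d=1$ every pole is admissible, so Theorem A and the correspondence principle apply. ∎

*Proof of Theorem 1.4.* Let $R=(t,\,1/P,\,Q/P)$. Its poles are rational, and either assumption on $\deg Q$ makes $\infty$ admissible. Take $k$ from Theorem A with $\epsilon^2$ in place of $\epsilon$.

For $c\in\mathbb Z$, define $A_c(z_1,z_2,z_3)=(cz_2-z_3,\,z_1)$. Compose the $\mathbb Z^2$-action associated with $B$ by the correspondence principle with $A_c$. This gives a $\mathbb Z^3$-action, so there is $t$ with $kA_cR(t)\in B-B$. The point $(x,y)=A_cR(t)$ satisfies $xP(y)+Q(y)=c$. ∎

## 8. Rationally connected varieties and the proof of Theorem B

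We use the fact that any two points of a smooth projective rationally connected complex variety lie on a rational curve [14, Theorem IV.3.9]. Our analysis of linear forms at infinity is close to the study of asymptotic flats by Peterzil and Starchenko [16].

*Proof of Theorem B.* Suppose that $V(\mathbb C)$ is obstructed. Lemma 7.1 and the first implication in the proof of Theorem A show that $V\cap K^d$ is not uniformly virtually recurrent for any $K$.

Suppose now that $V(\mathbb C)$ is not obstructed. Consider the sets $\{x\in V(\mathbb C):\lambda(x)\notin A\}$, where $\lambda$ is a linear form and $A\subset\mathbb C^\times$ is compact. They have the finite intersection property, so some ultrafilter $\mathcal U$ contains them all. Along $\mathcal U$, every linear form tends to $0$ or to $\infty$.

Let $L_1$ be the space of all linear forms. Suppose that $L_i$ has been defined and contains a form tending to $\infty$. Choose a basis of $L_i$, and let $\lambda_i$ be a member whose modulus is the largest on a set in $\mathcal U$. Then $\lambda_i\to\infty$, and $\lambda\mapsto\lim_{\mathcal U}\lambda/\lambda_i$ is a non-zero linear functional on $L_i$. Let $L_{i+1}$ be its kernel.

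This process ends with a space $L_{r+1}$ of forms tending to $0$. Choose a basis $\lambda_{r+1},\dots,\lambda_d$ of it. Then $\lambda_1,\dots,\lambda_d$ is a basis of $L_1$, and the rational functions
$$\lambda_2/\lambda_1,\ \dots,\ \lambda_r/\lambda_{r-1},\quad1/\lambda_r,\quad\lambda_{r+1},\ \dots,\ \lambda_d\tag{8.1}$$
all tend to $0$ along $\mathcal U$. (If $r=0$, only the last group occurs.) They are regular on $V^\circ=\{x\in V:\lambda_1(x)\cdots\lambda_r(x)\ne0\}$, which belongs to $\mathcal U$.

Take the closure of their graph over $V^\circ$ in $\mathbb P^d\times(\mathbb P^1)^d$. By compactness, it contains a point $z$ at which all the functions (8.1) vanish. Resolve the singularities of this closure, and join a point above $z$ to a general point by a rational curve. Parametrise the curve so that $\infty$ maps to the point above $z$.

We obtain a non-constant $R\in\mathbb C(t)^d$ with values in $V$, along which the functions (8.1) vanish at $t=\infty$. Thus $\lambda_1\circ R,\dots,\lambda_r\circ R$ have poles of distinct orders at $\infty$, while the remaining $\lambda_i\circ R$ vanish there. So $\infty$ is admissible.

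For a fixed degree, the existence of a non-constant rational curve in $V$ for which $\infty$ is admissible is a first-order statement with parameters in $\overline{\mathbb Q}$. By model completeness of algebraically closed fields, such a curve exists over $\overline{\mathbb Q}$. Let $K$ contain its coefficients and its finite poles, and apply Theorem A. ∎

*Proof of Corollary 1.10.* The projective closure of the level set is a smooth hypersurface of degree at most $d$ in $\mathbb P^d$. It is Fano, and hence rationally connected by the theorem of Campana and Kollár–Miyaoka–Mori [14, Section V.2].

Its points at infinity form a smooth hypersurface of degree at least $2$ in $\mathbb P^{d-1}$. Since $d\ge3$, this hypersurface is irreducible, so it lies in no finite union of hyperplanes. Any finite collection of non-zero linear forms can therefore be made simultaneously as large as we please on the level set. Thus the level set is not obstructed, and Theorem B applies. ∎

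## References

[1] M. Björklund and K. Bulinski, *Twisted patterns in large subsets of $\mathbb Z^N$*, Comment. Math. Helv. 92 (2017).

[2] M. Björklund and A. Fish, *Characteristic polynomial patterns in difference sets of matrices*, Bull. Lond. Math. Soc. 48 (2016).

[3] M. Björklund and A. Fish, paper on invariant measures and recurrence over countable fields (reference [3] of [9]); see Corollary 1.6 and Lemma 8.5 there.

[4] J. Bourgain, *A Szemerédi type theorem for sets of positive density in $\mathbb R^k$*, Israel J. Math. 54 (1986).

[5] K. Bulinski and A. Fish, *Quantitative twisted patterns in positive density subsets*, Discrete Analysis 2024:1.

[6] J. Davies, *Measurable obstructions for unmeasurable colourings*, arXiv:2610.12301.

[7] A. Fish, *On product of difference sets for sets of positive density*, Proc. Amer. Math. Soc. 146 (2018).

[8] N. Frantzikinakis and B. Host, *Higher order Fourier analysis of multiplicative functions and applications*, J. Amer. Math. Soc. 30 (2017).

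[9] S. Goswami and C. Liu, *A uniform product-difference theorem for dense subsets of $\mathbb Z^2$*, arXiv:2609.06782.

[10] W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001).

[11] B. Green and T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012).

[12] T. Kamae and M. Mendès France, *Van der Corput's difference theorem*, Israel J. Math. 31 (1978).

[13] I. Kátai, *A remark on a theorem of H. Daboussi*, Acta Math. Hungar. 47 (1986).

[14] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[15] OpenAI, *The Euclidean plane is not five-colorable*, preprint, 2026.

[16] Y. Peterzil and S. Starchenko, *Algebraic and o-minimal flows on complex and real tori*, Adv. Math. 333 (2018).
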